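\documentclass[aps,pra,onecolumn,notitlepage]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Polynomial-Time Quantum Monte Carlo for Weakly Coupled Bose-Fermi Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a finite-temperature quantum Monte Carlo algorithm for the spin-polarized Bose-Fermi-Hubbard model in two or more dimensions, and prove bounds on its error and running time. The bosons are repulsive and their occupation is unbounded. On a lattice of $N$ sites, the algorithm has no sign or phase problem when the Bose-Fermi coupling obeys $|C|\le c/\sqrt{\ln N}$, for any fixed values of the other parameters. Below a smaller threshold, of size $N^{-o(1)}$, it computes the partition function to inverse-polynomial relative error in polynomial time. This second guarantee holds for arbitrary bosons with heavy fermions, and for weakly repulsive bosons near the band bottom with arbitrary fermions. No decay of boson correlations is assumed, so condensed and critical bosons are included. The coupling must still decrease with the size of the lattice, although more slowly than any power.
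\end{abstract}

\maketitle

\section*{I. Introduction}

Mixtures of bosonic and fermionic atoms in optical lattices allow a condensate and a Fermi sea to be prepared together \cite{Gunter,Ospelkaus}. Each species mediates forces within the other, and approximate theories predict many resulting phases \cite{Lewenstein}. Testing these predictions requires calculations whose errors remain under control on large lattices.

Such calculations are well established in one dimension \cite{Pollet}. In higher dimensions, dynamical mean-field theory is available at the price of neglecting nonlocal correlations \cite{Anders}. Rubenstein, Zhang, and Reichman \cite{RZR} introduced an unbiased alternative, Bose-Fermi auxiliary-field quantum Monte Carlo (BF-AFQMC), which reduces both species to determinants. They identified two obstacles. Repulsive bosons produce complex weights, so the cost grows exponentially with the volume. The boson determinant also becomes singular on some field configurations, which they called the rogue eigenvalue problem. Canonical formulations were later developed, in part to address the second obstacle \cite{Shen}. Yu, Wei, and Li have found symmetry conditions under which bosonic auxiliary-field weights are positive \cite{Yu}, and three-dimensional mixtures have been simulated by retaining one boson Matsubara mode \cite{Yamamoto}. These methods do not come with a polynomial bound on the total running time.

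The rigorous algorithms most relevant here are of two kinds. Those of the first kind expand around a simple limit. They treat weakly interacting fermions at fixed temperature \cite{Chen,Han} and bosons at high temperature \cite{Tong}. Those of the second kind use exact inequalities among the weights, and remain efficient through phase transitions. They treat quantum ferromagnets \cite{BG} and, most recently, attractive fermions with Kramers symmetry \cite{Rayudu}. A mixture containing a condensate fits neither scheme. Its correlations do not decay, and integrating out the fermions produces a retarded, nonlocal, many-body interaction that need not respect the inequalities.

In this work we show that an argument of the second kind survives this interaction. We obtain positive weights for couplings $|C|\le c/\sqrt{\ln N}$. In dimensions $d\ge3$ we obtain a polynomial-time algorithm for
\[
|C|\le e^{-a_0\sqrt{\ln N}},
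\]
provided that the fermion Green's function decays faster than a rate set by the bosons. A slightly smaller threshold applies for $d=2$. To our knowledge, this is the first polynomial-time guarantee for a density-coupled mixture in $d\ge2$ that allows condensed or critical bosons. Comparing weights directly with those of the decoupled system would give such a guarantee only for $|C|$ of order $1/N$, up to logarithms. At $C=0$ our algorithm is a direct application of Ref.~\cite{JSV}, and we claim nothing new for that case.

The main new step concerns two replicas of the system. We write each term of the fermion-induced interaction as a signed rewiring of boson worldlines through one additional closed worldline. The rewired configurations already occur in the boson partition function, with enough weight to cancel the negative terms.

Section II defines the model and recalls the results on matchings that we use. Section III constructs the weights, the Markov chain, and the two-replica decomposition. Section IV states and proves the guarantees, and Section V discusses their limits. Three appendices prove the supporting lemmas. All results are analytical.

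\section*{II. Preliminaries}

\subsection*{A. Mixture Hamiltonian and Conventions}

We work on a periodic cubic lattice of $N$ sites in dimension $d\ge2$, with graph distance $|x-y|$. The Hamiltonian is
\begin{equation}
\hat H=-t\sum_{x,y}\Delta_{xy}\hat b_x^\dagger\hat b_y
+\sum_x\Big[v_x\hat n_x+\frac U2\hat n_x(\hat n_x-1)\Big]
+\sum_{x,y}K_{xy}\hat f_x^\dagger\hat f_y+C\sum_x\hat n_x\hat m_x .
\label{H}
\end{equation}
Here $\hat n_x=\hat b_x^\dagger\hat b_x$, $\hat m_x=\hat f_x^\dagger\hat f_x$, and $(\Delta\psi)_x=\sum_{|y-x|=1}(\psi_y-\psi_x)$. We assume $t>0$, $U>0$, and $|v_x|\le v$. The potential $v_x$ includes the chemical potential and is measured from the bottom of the boson band.

The matrix $K$ is real and symmetric. Its diagonal is bounded, and its off-diagonal entries connect nearest neighbors and have modulus at most $t_f>0$. Their signs are arbitrary, as is the sign of $C$. Equation~(\ref{H}) includes the spin-polarized model simulated in Ref.~\cite{RZR}. Our aim is to compute $Z=\Tr\,e^{-\beta\hat H}$ to relative error $N^{-\kappa}$.

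We hold fixed $d,\beta,t,U,v,t_f$, the bound on $|K_{xx}|$, and $\kappa>0$, and we take $N$ large in terms of them. The letter $a$ denotes a positive constant that depends only on these fixed parameters and may change from line to line. We write
\begin{equation}
\Lambda=\ln N,\qquad \eta=N^{-2\kappa-6},\qquad
\theta=\operatorname{arsinh}\frac{\pi}{4d\beta t_f},\qquad
g=\begin{cases}\sqrt\Lambda,&d\ge3,\\ \sqrt\Lambda\,\ln\Lambda,&d=2.\end{cases}
\end{equation}

\subsection*{B. Monte Carlo for Matchings}

We use the following theorem of Jerrum, Sinclair, and Vigoda \cite{JSV}. Given a bipartite graph with nonnegative edge weights, one can estimate the total weight of its perfect matchings to relative error $\epsilon$, with failure probability at most $\epsilon$. One can also sample a perfect matching within total variation distance $\epsilon$ of the weighted distribution. Both tasks take time polynomial in the input size and $1/\epsilon$.

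Our mixing argument follows the method of Jerrum and Sinclair \cite{JS}. The union of two perfect matchings consists of doubled edges and alternating cycles, and exchanging the matchings along a cycle preserves the product of their weights. McQuillan \cite{McQuillan} extended this method to networks of functions that he called windable. Lemma~\ref{pair} below establishes a version of his condition for the mixture.

\section*{III. Methods}

\subsection*{A. Bosons as Matchings}

Divide imaginary time into $\ell$ periodic slices of width $\tau=\beta/\ell$, where $\ell$ is a sufficiently large power of $N$. Replace each space-time point $(x,s)$ by $Q=\lceil1/(\tau U)\rceil$ \emph{slots}, each holding at most one boson. This resembles the block-spin construction of Ref.~\cite{SG}.

Each slot $p$ has two vertices, $p^-$ and $p^+$, joined by a \emph{vacancy edge} of weight $1$. Let $A=(1+\tau t\Delta)\,\mathrm{diag}(e^{-\tau v_x})$. If $p$ lies at $(x,s)$ and $p'$ lies at $(y,s+1)$, with $|x-y|\le1$, we join $p^+$ to $p'^-$ by a \emph{motion edge} of weight $A_{yx}/Q\le1$.

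For a matching $T$ of this bipartite graph, $w(T)$ denotes the product of its edge weights. We set $n_p=0$ if $T$ contains the vacancy edge of $p$, and $n_p=1$ otherwise. The number of occupied slots at $(x,s)$ is $n_{x,s}$. A perfect matching is then a set of closed worldlines.

Let $\varphi(n)=\prod_{j=0}^{n-1}(1-j/Q)$, so that $\binom QnQ^{-n}=\varphi(n)/n!$. The second quantization $\hat A$ of $A$ has matrix elements $\mathrm{per}\,A[n',n]/\prod_x\sqrt{n_x!\,n'_x!}$, where rows and columns are repeated according to the occupations. The perfect matchings with given occupations therefore have total weight
\begin{equation}
\prod_s\Big[\langle n_{s+1}|\hat A|n_s\rangle\prod_x\varphi(n_{x,s})\Big].
\label{transfer}
\end{equation}
Since $\varphi(n)\approx e^{-\tau Un(n-1)/2}$, exclusion between slots produces the repulsion.

We also allow matchings with two uncovered vertices, called \emph{holes}, as in the worm algorithm \cite{worm}. The same count inserts one $\hat b^\dagger$ and one $\hat b$ into Eq.~(\ref{transfer}) and multiplies it by $Q$.

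\subsection*{B. The Fermion Determinant}

For given boson occupations, the fermion trace is
\begin{equation}
F(T)=\det\Big[1+\prod_s e^{-\tau K}(1-\tau Cn_s)\Big],
\end{equation}
where $n_s$ is the diagonal matrix with entries $n_{x,s}$. Let $F_0$ be its value at $C=0$. Let $\mathsf S$ be the antiperiodic shift by one slice, multiplied by $e^{-\tau K}$. Then
\begin{equation}
F=\det[1-\mathsf S(1-\tau Cn)]=F_0\det(1+\tau CGn),\qquad
G=(1-\mathsf S)^{-1}\mathsf S=\sum_{j=1}^{\ell}\frac{\mathsf S^j}{1+e^{-\beta K}} .
\end{equation}
The matrix $G$ is real, and its entries obey
\begin{equation}
|G(x,s;y,s')|\le3e^{-\theta|x-y|}.
\label{decay}
\end{equation}

To see this, note that each block of $G$ is $\pm\gamma(K)$, where $\gamma(z)=e^{-uz}/(1+e^{-\beta z})$ and $0\le u\le\beta$. On the strip $|\mathrm{Im}\,z|\le\pi/2\beta$ we have $\mathrm{Re}\,e^{-\beta z}\ge0$, and hence $|\gamma|\le1$. Following Ref.~\cite{CT}, conjugate $K$ by the diagonal matrix $e^{\theta|x-y|}$, with $y$ fixed. The result has an anti-Hermitian part of norm at most $2dt_f\sinh\theta=\pi/2\beta$, so its numerical range lies in the strip. The norm of an analytic function of a matrix is at most $1+\sqrt2$ times the maximum modulus of that function on the numerical range \cite{CP}. This gives Eq.~(\ref{decay}).

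Define
\begin{equation}
q_x=\tau\sum_sn_{x,s}^2,\qquad \rho_x=\tau\sum_sn_{x,s}\le\sqrt{\beta q_x}.
\end{equation}
Appendix A defines a constant $\bar q$, depending only on $d,\beta,t,U,v$, such that $U^2\bar q\to0$ as $U,v\to0$. Set
\[
L=\frac{16}{U}\ln\frac{N^3}{\eta},\qquad L_1=4(\bar q+L).
\]
We assume throughout that
\begin{equation}
12\,G_1|C|\sqrt{\beta(L_1+1)}\le1,\qquad G_1=3\sum_{x\in\mathbb Z^d}e^{-\theta|x|}.
\label{small}
\end{equation}

Suppose that $q_x\le L_1+1$ at every site where the coupling acts. The absolute row sums of $\tau CGn$ are then less than $1/2$. Hence $F>0$, and
\begin{equation}
\ln\frac F{F_0}=-\sum_{k\ge1}\frac{(-\tau C)^k}{k}\sum_{p_1,\dots,p_k}\prod_{i=1}^kn_{p_i}G(p_i,p_{i+1}),\qquad p_{k+1}=p_1 .
\label{loops}
\end{equation}
We call each term a \emph{loop}. Its length is the sum of the spatial distances between successive slots. The entries of $(1+\tau CGn)^{-1}G$ are at most $6$ in modulus. Linear interpolation between any two such potentials therefore gives
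\begin{equation}
|\text{change in }\ln F|\le6\sum_{x,s}|\text{change in }\tau Cn_{x,s}| .
\label{lip}
\end{equation}

Call a site \emph{dense} if $q_x>L_1$. Let $\tilde F(T)$ be the determinant with the coupling switched off at all dense sites. It is positive for every matching. The following lemma, proved in Appendix A, shows that this modification has a negligible effect.

\begin{lemma}\label{weights}
Assume Eq.~(\ref{small}).

(i) The sum of $w\tilde F$ over perfect matchings is $(1+O(\eta))Z$.

(ii) The sum of $w\tilde F$ over matchings with two holes is at most $N^aZ$.

(iii) Apart from a fraction $O(\eta)$ of the weight in (i), every cube $D$ of sites satisfies $\sum_{x\in D}q_x\le\bar q|D|+L$.
\end{lemma}

\subsection*{C. The Markov Chain}

From here on we assume $|C|\le e^{-a_0g}$, with $a_0$ a sufficiently large constant. In particular, $|C|\Lambda^a\to0$ for every fixed $a$.

Let $\Omega$ consist of the matchings with zero or two holes. Define $\pi(T)=w(T)\tilde F(T)/Z_\pi$ for perfect matchings, and include an extra factor $\lambda$ for matchings with holes. By Lemma~\ref{weights}, we can choose $\lambda=N^{-a}$ so that holes have probability $O(\eta)$ and $Z_\pi=(1+O(\eta))Z$. Let $\pi_0$ be the same distribution at $C=0$.

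A step of the chain does nothing with probability $1/2$. Otherwise it proceeds as follows.
\begin{enumerate}
\item Choose uniformly one of the $N$ cubes $D$ of side $a\Lambda^2$.
\item Draw $T^*$ from $\pi_0$, conditioned to agree with $T$ on every edge that does not lie entirely in $D$.
\item Accept $T^*$ with probability $\min\{1,\tilde F(T^*)/\tilde F(T)\}$.
\end{enumerate}
There are polynomially many choices of holes in step 2. The algorithm of Ref.~\cite{JSV} estimates the weight of each choice and then samples the edges, so a step takes polynomial time.

The chain is reversible with respect to $\pi$. By Eq.~(\ref{lip}), a proposal changes $\ln\tilde F$ by at most $1/2$. The Dirichlet form of the chain thus satisfies
\begin{equation}
\mathcal E(f,f)\ge\frac1{2eN}\sum_D\mathbb E_\pi(f-f_D)^2,
\label{dirichlet}
\end{equation}
where $f_D$ is the conditional expectation of $f$ under $\pi$, given the edges held fixed in step 2.

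\subsection*{D. Two Replicas and Their Blocks}

The following construction is used only in the analysis. Consider a red matching $T$ and a blue matching $T'$, with occupations $n$ and $n'$. We first distribute their fermion determinants over disjoint blocks of sites.

Let $\Phi_x(T)$ be the sum of the loops in $\ln(\tilde F/F_0)$ that start at site $x$ and stay within distance $R$ of it. Every omitted loop has length at least $2R$. Using half of the decay in Eq.~(\ref{decay}) to sum over positions, we find that the omitted loops total at most $Ne^{-\theta R}$. We choose $R=a\Lambda$ so that $e^{-\theta R}\le\eta/N^2$.

Put $\Psi_x=\Phi_x(T)+\Phi_x(T')$, so that $|\Psi_x|\le|C|\Lambda^a$. In the spirit of Ref.~\cite{ES}, mark each site independently with probability $\delta=\Lambda^{-d-1}$, and call the marked set $X$. Then
\begin{equation}
\exp\sum_x\Psi_x=\mathbb E_X\prod_{x\in X}\Big[1+\frac{e^{\Psi_x}-1}{\delta}\Big].
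\label{marks}
\end{equation}
Draw a cube of radius $aR$ about each mark, large enough to contain the constructions of Appendix C in its interior. Each cluster of overlapping cubes is a \emph{block}, and each remaining site is a block by itself. For a block $Y$, let $H_Y$ be the product of the factors in Eq.~(\ref{marks}) whose marks lie in $Y$.

Call $X$ \emph{admissible} if no block contains more than $\Lambda$ marks. Every block then fits, together with its neighboring sites, in one of the cubes used by the chain. Under the weights in Eq.~(\ref{marks}), the marks are independent with probabilities at most $2\delta$. Counting connected sets of marks shows that inadmissible $X$ carry a fraction at most $N(a\delta\Lambda^d)^\Lambda\le\eta$ of the weight.

Now expand $H_Y$ in powers of $C$. A term of degree $k$ is specified by a list of $k$ slots in $Y$, cut into consecutive loops in one of $2^{k-1}$ ways. If the loops have total length $l$, the term has the form
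\begin{equation}
\text{coefficient}\times\prod_{\rm loops}\Big(\prod_pn_p+\prod_pn'_p\Big),\qquad
|\text{coefficient}|\le(3\tau|C|/\delta)^ke^{-\theta l}.
\label{terms}
\end{equation}
The occupations of dense sites are set to zero here. For admissible $X$, these occupations obey $\tau\sum_{p\in Y}(n_p+n'_p)\le\Lambda^a$. The terms of degree $k$ therefore total at most $(|C|\Lambda^a)^k$ in absolute value.

Let $k_0=\lceil\sqrt\Lambda\rceil$, and let $P_Y$ be the sum of the terms with $1\le k\le k_0$ and $l\le R$. For $a_0$ large, the preceding bounds give
\begin{equation}
|H_Y-1|\le\tfrac12,\qquad |H_Y-1-P_Y|\le\eta/N .
\label{trunc}
\end{equation}

Write $\nu=n+n'$, now with no sites switched off. Call a marked block \emph{regular} if none of its sites has more than $\Lambda^2$ doubly occupied slots, and if
\begin{equation}
\tau\sum_{x\in D}\sum_s\nu_{x,s}^2\le4(\bar q|D|+L)\quad\text{for every cube }D\subset Y.
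\label{regular}
\end{equation}
Regularity does not depend on which replica owns which edge. A regular block has no dense sites.

With probability $1-O(\eta)$, two independent samples from $\pi$ satisfy both conditions on the whole lattice. Equation~(\ref{regular}) follows from Lemma~\ref{weights}(iii). For the other condition, note that the occupied slots are uniformly distributed once the occupation numbers are given. A site that is not dense in either replica thus has at least $k$ doubly occupied slots with probability at most
\[
\frac1{k!}\Big(\sum_s\frac{n_{x,s}n'_{x,s}}Q\Big)^k\le\frac{(UL_1)^k}{k!}.
\]

Define $h_Y=1+P_Y$ for regular blocks, $h_Y=1/2$ for other marked blocks, and $h_Y=1$ for unmarked sites. Equations~(\ref{marks}) and (\ref{trunc}) give, for all $T,T'\in\Omega$,
\begin{equation}
F_0^2\sum_{X\ \rm admissible}\mathbb P(X)\prod_Yh_Y\le(1+O(\eta))\,\tilde F(T)\tilde F(T').
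\label{dom}
\end{equation}
The two sides agree up to a factor $1+O(\eta)$ when the regularity conditions hold on the whole lattice. For admissible $X$ and perfect $T,T'$, put
\begin{equation}
\mu(X,T,T')=\mathbb P(X)\,(F_0/Z_\pi)^2\,w(T)w(T')\prod_Yh_Y .
\label{mu}
\end{equation}
It follows that the $(T,T')$ marginal of $\mu$ is within $O(\eta)$ of $\pi\otimes\pi$ in total variation.

Fix a block $Y$ and the multiplicities in $T+T'$ of the edges that leave it. Call the edges of multiplicity one its \emph{legs}. For a coloring $c$ of the legs, let $W_Y(c)$ be the sum of $w(T_Y)w(T_Y')h_Y$ over the internal edges $T_Y,T'_Y$. The sum is restricted so that each vertex of $Y$ is covered once by each color.

Direct red edges from $+$ vertices to $-$ vertices, and blue edges the other way. We say that $c$ \emph{fits} a pairing $M$ of the legs if every pair has one leg directed into $Y$ and one directed out. Exchanging both colors in one pair preserves this property. The central step of the paper is the following lemma, proved in Appendices B and C.

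\begin{lemma}\label{pair}
There is a finite number $\theta_b$, depending only on $d,\beta,t,U,v$, which tends to zero as $U,v\to0$ and has the following property. If $\theta>\theta_b$ and $a_0$ is sufficiently large, then every block of an admissible $X$ satisfies
\begin{equation}
W_Y(c)=\sum_M\alpha_M\,\mathbf 1[c\text{ fits }M],
\label{wind}
\end{equation}
with coefficients $\alpha_M\ge0$ that do not depend on $c$.
\end{lemma}

\section*{IV. Results}

\subsection*{A. Absence of Sign and Phase Problems}

\begin{theorem}\label{positive}
For any values of the fixed parameters there is a constant $c>0$ with the following property. If $|C|\le c/\sqrt{\ln N}$, then the weights $w\tilde F$ are positive, each can be evaluated in polynomial time, and their sum over perfect matchings is $(1+O(\eta))Z$.
\end{theorem}

\emph{Proof.} Since $L_1=O(\ln N)$, the hypothesis implies Eq.~(\ref{small}). Positivity was shown in Sec.~III.B, and the sum is given by Lemma~\ref{weights}(i). Evaluating a weight requires a product of $\ell$ matrices of size $N$ and one determinant. $\square$

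No boson determinant appears in these weights, so there are no rogue eigenvalues at any chemical potential.

\subsection*{B. Polynomial Running Time}

\begin{theorem}\label{main}
Suppose that $\theta>\theta_b$. There is a constant $a_0$ such that, for $|C|\le e^{-a_0g}$, a randomized classical algorithm estimates $Z$ to relative error $N^{-\kappa}$, with probability at least $3/4$, in time $N^{O(1)}$. The condition $\theta>\theta_b$ holds in each of the following cases.

(a) The parameters $\beta,t,U,v$ are arbitrary, and $t_f$ is below a positive constant that depends on them.

(b) The parameters $\beta,t,t_f$ and the fermion potentials are arbitrary, and $U$ and $v$ are below a positive constant that depends on $\beta,t,t_f$.

The constants in (a) and (b) may depend on $d$ but not on $N$.
\end{theorem}

Case (a) places no restriction on the strength of the boson repulsion or on the boson phase. Case (b) allows a degenerate Fermi sea at any fixed positive temperature. It includes the choice $v_x=-v$ with $U\ll v$, where the mean-field boson density $v/U$ is large and the gas is expected to be superfluid.

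\emph{Proof.} Case (a) holds because $\theta\to\infty$ as $t_f\to0$, and case (b) holds because $\theta_b\to0$ as $U,v\to0$. To prove the main statement, we construct paths between typical configurations, bound their congestion, and then increase the coupling in small steps.

\emph{Paths.} Draw $(X,T,T')$ from $\mu$. In each block, choose a pairing $M$ with probability $\alpha_M\mathbf 1[c\text{ fits }M]/W_Y(c)$. These pairings join the legs into closed circuits. Fix an order for the circuits, and a starting point and direction for each, without reference to the colors.

Treat the two ends of each leg as separately colored, and traverse the circuits in order. At each step, exchange the colors of one paired couple of ends in a block $Y$. The new coloring $c'$ still fits $M$, so $W_Y(c')>0$. Redraw the internal edges of $Y$ with probability $w(T_Y)w(T_Y')h_Y/W_Y(c')$.

When all circuits are finished, every leg has changed color. Pass once more through the blocks, replacing the internal edges of each by its original internal edges with the colors exchanged. The red replica has now moved from $T$ to $T'$ in at most $N^a$ steps.

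At any step, either zero or two legs have ends of different colors. Delete these legs. Each one leaves one hole in each replica, so both replicas lie in $\Omega$. Two successive red matchings differ only inside one of the cubes $D$ used by the chain.

\emph{Congestion.} Fix $X$, the multiplicities of the edges between blocks, the pairings, and a step number $j$. All initial colorings that fit the pairings have the same mass. This mass is the product of the $\alpha_M$, the weights of the edges between blocks, and $\mathbb P(X)(F_0/Z_\pi)^2$. The coloring at step $j$ is obtained by flipping a fixed set of ends, and this map is injective.

Given these data, the interiors of the blocks are independent, and each has the conditional law belonging to its current leg colors. This remains true in the final pass, because $h_Y$ is symmetric under exchange of the replicas.

We now sum over pairings using Eq.~(\ref{wind}). The mass of a configuration at step $j$ is then at most the right side of Eq.~(\ref{mu}), evaluated at the current replicas, times the weights of the deleted legs. These weights are at most one. Sum over $X$ using Eq.~(\ref{dom}), over the $N^a$ choices of deleted legs, and over the blue replica. The red matching $T_j$ at step $j$ satisfies
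\begin{equation}
\mu(T_j=T^*)\le N^a\lambda^{-2}\pi(T^*)\qquad\text{for all }T^*\in\Omega .
\label{congestion}
\end{equation}

Let $f$ be any real function on $\Omega$. Since $f_D(T_j)=f_D(T_{j+1})$ for some $D$,
\[
[f(T_j)-f(T_{j+1})]^2\le2\sum_D\big[(f-f_D)^2(T_j)+(f-f_D)^2(T_{j+1})\big].
\]
Write $\mathrm{Var}_\pi f=\frac12\mathbb E_{\pi\otimes\pi}[f(T)-f(T')]^2$ and replace $\pi\otimes\pi$ by $\mu$. Apply the Cauchy--Schwarz inequality along the path, followed by Eqs.~(\ref{congestion}) and (\ref{dirichlet}). The result is a weak Poincar\'e inequality in the sense of Ref.~\cite{RW}:
\begin{equation}
\mathrm{Var}_\pi f\le N^a\,\mathcal E(f,f)+O(\eta)\,\|f\|_\infty^2 .
\label{poincare}
\end{equation}

\emph{Increasing the coupling.} Let $\pi_i$ and $\tilde F_i$ belong to the coupling $iC/N$, for $i=0,\dots,N$, with the same $L$, $\ell$, and $\lambda$. All the estimates above are uniform in $i$. Equations~(\ref{small}) and (\ref{lip}) give $|\ln(\tilde F_i/\tilde F_{i-1})|\le1/2$, and hence $\pi_{i-1}/\pi_i\le e$.

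Start the chain for $\pi_i$ from $\pi_{i-1}$, and let $f_k$ be the density relative to $\pi_i$ after $k$ steps. Then $0\le f_k\le e$. The transition operator is reversible with nonnegative spectrum, so
\[
\mathrm{Var}f_{k+1}\le\mathrm{Var}f_k-\mathcal E(f_k,f_k).
\]
By Eq.~(\ref{poincare}), the variance falls to $O(\eta)$ within $N^a$ steps. The total variation error is then $O(\sqrt\eta)$. We sample $\pi_0$ using Ref.~\cite{JSV} and repeat this procedure for successive $i$. Errors add, so every $\pi_i$ can be sampled with error $O(N\sqrt\eta)$.

Finally,
\begin{equation}
Z_\pi=Z_{\pi_0}\prod_{i=1}^N\mathbb E_{\pi_{i-1}}\big[\tilde F_i/\tilde F_{i-1}\big].
\end{equation}
The first factor is $F_0$ times a sum of polynomially many nonnegative permanents, and is estimated by Ref.~\cite{JSV}. We estimate each of the other factors from $\lceil N^{2\kappa+4}\rceil$ independent runs. The accumulated bias is $O(N^2\sqrt\eta)=O(N^{-\kappa-1})$. By Hoeffding's inequality, the accumulated statistical error is $O(N^{-\kappa-1}\sqrt\Lambda)$ with probability at least $9/10$. Polynomial precision in the arithmetic and in the calls to Ref.~\cite{JSV} makes their total error negligible. Since $Z_\pi=(1+O(\eta))Z$, the theorem follows. $\square$

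The potentials may vary from site to site, and the second derivatives of $\ln Z$ with respect to $v_x$ and $K_{xx}$ are bounded by the estimates of Appendix A. Finite differences therefore give the local densities of both species to inverse-polynomial accuracy.

\section*{V. Discussion}

\subsection*{A. Challenges}

Neither theorem reaches the thermodynamic limit at fixed $C$. At fixed coupling, Theorem~\ref{positive} covers lattices with $\ln N$ up to order $1/C^2$. In $d\ge3$, Theorem~\ref{main} covers $\ln N$ up to order $\ln^2(1/|C|)$. Both restrictions come from rare sites with occupation of order $\sqrt{\ln N}$. The loop expansion must converge at these sites, and the additional worldline must be able to pass through them.

The condition $\theta>\theta_b$ has a different origin. The additional worldline has to span each fermion loop at a cost smaller than the decay of that loop. Our argument therefore does not give polynomial time for strongly repulsive bosons together with light, degenerate fermions, although Theorem~\ref{positive} still applies there. We have also not treated interactions between fermion spin components, or frustrated boson hopping. The degree of the polynomial is large, and we make no claim about practical speed.

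\subsection*{B. Conclusions}

We have given a Monte Carlo method for the Bose-Fermi-Hubbard model that avoids the phase and rogue eigenvalue problems of BF-AFQMC at weak interspecies coupling. In two broad parameter ranges, and for couplings of size $N^{-o(1)}$, its total cost is provably polynomial whether or not the bosons condense. The proof shows that the cycle-exchange argument for bosons tolerates an extensive, retarded perturbation. The main open question is whether the threshold can be made independent of the volume.

\section*{Appendix A: Control of Large Boson Occupations}

We prove Lemma~\ref{weights}. For large $N$ we have $|C|\le U$.

\emph{Moments.} Work first in the finite-dimensional space with at most $N^2+1$ bosons. Let $\hat H'$ be $\hat H-\sum_xu_x\hat n_x^2$, where $0\le u_x\le U/8$ and the coupling at each site may take any value between $0$ and $C$. Brackets denote its Gibbs state.

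We use the energy-entropy inequality \cite{FV}, whose proof is short. Give a pair of eigenstates $(i,j)$ probability proportional to $e^{-\beta E_i}|\langle j|\hat b_x|i\rangle|^2$. The mean of $e^{\beta(E_i-E_j)}$ is $\langle\hat b_x\hat b_x^\dagger\rangle/\langle\hat n_x\rangle\le1+1/\langle\hat n_x\rangle$. Jensen's inequality then gives $\beta\langle\hat b_x^\dagger[\hat b_x,\hat H']\rangle\le1$. Evaluating the commutator, we obtain
\begin{equation}
\frac{3U}4\langle\hat n_x^2\rangle\le\frac1\beta+(2U+v-2dt)\langle\hat n_x\rangle
+t\sum_{|y-x|=1}\sqrt{\langle\hat n_x\rangle\langle\hat n_y\rangle}.
\label{moment}
\end{equation}
At a site of maximal density, the terms containing $t$ have a nonpositive sum. Every density is therefore at most $n_*$, the positive root of $\frac34Un_*^2=\beta^{-1}+(2U+v)n_*$. Returning to Eq.~(\ref{moment}), we find at every site
\begin{equation}
\beta\langle\hat n_x^2\rangle\le\bar q\equiv\frac4{3U}\big[1+\beta(2U+v+2dt)n_*\big].
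\end{equation}
Both $Un_*$ and $U^2\bar q$ vanish as $U,v\to0$.

Suppose that the coupling is switched off on a set $S$ and equals $C$ elsewhere. Integrating the derivatives of $\ln\Tr\,e^{-\beta\hat H'}$ with respect to the couplings and the $u_x$ gives
\begin{equation}
\Tr\,e^{-\beta\hat H'}\le Z\exp\Big(\beta|C|n_*|S|+\bar q\sum_xu_x\Big).
\label{tilt}
\end{equation}

\emph{Complex tilts.} Let $F_S$ be the determinant with the coupling switched off on $S$. It may be negative. Let $z_x$ be complex numbers with real parts $u_x$. By Eq.~(\ref{transfer}), the sum of $wF_S\exp(\sum_xz_xq_x)$ over perfect matchings is $\Tr\,\mathcal T^\ell$, where
\[
\mathcal T=\hat A\,e^{-\tau\sum K_{xy}\hat f_x^\dagger\hat f_y}
\prod_{x\notin S}(1-\tau C\hat n_x\hat m_x)\prod_x\varphi(\hat n_x)e^{\tau z_x\hat n_x^2}.
\]
On the truncated space, Taylor expansion gives $\mathcal T=(1+E)e^{-\tau\hat H'}V$. Here $\|E\|\le\tau^2N^a$, and $V$ is the unitary operator generated by the imaginary parts of the $z_x$. Choose $\ell$ so that $(1+\|E\|)^\ell\le1+\eta$. H\"older's inequality for Schatten norms then bounds the trace by $(1+\eta)\Tr\,e^{-\beta\hat H'}$. For $S=\emptyset$ and $z=0$, expanding in $E$ shows in the same way that the trace differs from $\Tr\,e^{-\beta\hat H}$ by at most $\eta Z$.

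A sector with $\mathcal N>N^2$ bosons has dimension at most $2^{\mathcal N+2N}$. Using $\varphi(n)\le e^{-n(n-1)/2Q}$, $1/Q\ge\tau U/2$, and $\sum_xn_x^2\ge\mathcal N^2/N$, we have in this sector
\[
\|\mathcal T\|^\ell\le\exp\big(-\beta U\mathcal N^2/8N+a\mathcal N+aN\big).
\]
The same bound holds for $e^{-\beta\hat H}$. These sectors together contribute at most $e^{-N}$, whereas $Z\ge1$. Thus $\sum_TwF=(1+O(\eta))Z$, and
\begin{equation}
\Big|\sum_TwF_S\,e^{\sum_xz_xq_x}\Big|\le2Z\exp\Big(\beta|C|n_*|S|+\bar q\sum_x\mathrm{Re}\,z_x\Big)
\label{complex}
\end{equation}
whenever $0\le\mathrm{Re}\,z_x\le U/8$. For matchings with holes, the two inserted operators and the sum over their positions multiply this bound by at most $N^a$.

\emph{Cutoffs.} Let $\zeta(q)$ be $0$ for $q\le L_1$, $1$ for $q\ge L_1+1$, and linear in between. The function $y\mapsto\zeta(L_1+y)e^{-Uy/16}$ and its derivative are square integrable, so its Fourier transform is integrable. Hence
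\[
\zeta(q)=\int dk\,\psi(k)\,e^{(U/16+ik)(q-L_1)},\qquad\int|\psi(k)|\,dk\le a .
\]
By Eq.~(\ref{complex}), each factor $\zeta(q_x)$ inserted in the sum costs at most $\epsilon_1=ae^{-UL_1/16}\le\eta/N$. The same is true of a factor $e^{U(q_x-L_1)/16}$, including the cost of switching off the coupling at $x$. Expanding the product gives
\begin{equation}
Z_\zeta\equiv\sum_TwF\prod_x[1-\zeta(q_x)]=(1+O(\eta))Z .
\end{equation}

Let $Z_S$ be the total weight $w\tilde F$ of the perfect matchings whose dense sites form the set $S$. Then
\begin{equation}
Z_S\le\sum_TwF_S\prod_{x\in S}e^{U(q_x-L_1)/16}\prod_{x\notin S}[1-\zeta(q_x)]
\le2Z\epsilon_1^{|S|}(1+\epsilon_1)^N .
\label{ZS}
\end{equation}
The first inequality holds because $F_S>0$ wherever the cutoff is nonzero.

On the support of $Z_\zeta$, Eqs.~(\ref{small}) and (\ref{lip}) show that switching off one site changes $F$ by a factor between $1/2$ and $2$. Therefore
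\[
0\le Z_\zeta-Z_\emptyset\le\sum_{S\ne\emptyset}2^{|S|}Z_S=O(\eta)Z .
\]
Summing the $Z_S$ proves (i). The version of Eq.~(\ref{ZS}) with holes proves (ii).

For (iii), insert $\exp(\frac U{16}\sum_{x\in D}q_x)$ into $Z_\zeta$. All real parts remain at most $U/8$, so the result is at most $3Ze^{U\bar q|D|/16}$. Its terms are nonnegative. By Markov's inequality, the matchings with no dense sites that violate the bound for $D$ have weight at most $3Ze^{-UL/16}=3Z\eta/N^3$. There are at most $N^2$ cubes, and matchings with dense sites have weight $O(\eta)Z$. This proves (iii). $\square$

\section*{Appendix B: Rewiring the Fermion-Induced Interaction}

We prove Lemma~\ref{pair}. Let $\omega=T_Y+T'_Y$ be the internal edges with their colors forgotten, and let $w(\omega)=w(T_Y)w(T_Y')$. Together with the boundary edges, $\omega$ covers each vertex twice. It thus consists of doubled edges, alternating cycles, and paths that pair the legs. Call this pairing $M(\omega)$. The number of colorings of $\omega$ that extend $c$ is
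\begin{equation}
\mathrm{col}_\omega(c)=2^{\#\text{cycles}}\,\mathbf 1[c\text{ fits }M(\omega)].
\end{equation}
It suffices to write $W_Y$ as a nonnegative combination of these functions. This is immediate for an unmarked site. For a marked block,
\begin{equation}
W_Y(c)=\frac12\sum_{\omega}w(\omega)\,\mathrm{col}_\omega(c)
+\sum_{\omega\ \rm regular}w(\omega)\sum_{\rm colorings}\Big(\frac12+P_Y\Big),
\label{split}
\end{equation}
where the colorings are those that extend $c$. The first sum will absorb all the negative terms.

\emph{Expansion in the colors.} Put $\sigma_p=n_p-n_p'$. It is $\pm1$ on singly occupied slots and zero on all others. The factor of a loop with $k$ slots in Eq.~(\ref{terms}) is
\[
\prod_in_{p_i}+\prod_in'_{p_i}=2^{1-k}\sum_{I\ \rm even}\ \prod_{i\in I}\sigma_{p_i}\prod_{i\notin I}\nu_{p_i},
\]
where $I$ runs over subsets of $\{1,\dots,k\}$ of even size. After repeated factors of $\sigma$ are cancelled,
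\[
P_Y=\sum_B\gamma_B(\omega)\prod_{p\in B}\sigma_p .
\]
Here $B$ runs over sets of singly occupied slots, of even size at most $k_0$, lying within distance $R$ of the marks.

Let $r(B)$ be the least total spatial length of a pairing of $B$. A term whose loops have total length $l$ contributes only to sets with $r(B)\le l/2$. Indeed, the positions carrying $\sigma$ in one loop can be paired along alternate arcs, using at most half of its length. The pairs from all the loops form a multigraph whose vertices of odd degree are the slots of $B$. Splitting this multigraph into paths and cycles and applying the triangle inequality proves the claim. In particular, $r(B)\le R/2$.

Consider the contributions of degree $k$ to $\gamma_B$. There are at most $4^k$ choices of cuts and subsets, and at most $k_0^{|B|}$ ways to assign one position to each slot of $B$. Each of the other positions can be summed freely, with $\tau\sum_{p\in Y}\nu_p\le\Lambda^a$. Equation~(\ref{terms}) then gives
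\begin{equation}
|\gamma_\emptyset|\le\tfrac12,\qquad
|\gamma_B|\le(\tau|C|\Lambda^a)^{|B|}e^{-2\theta r(B)}\quad(B\ne\emptyset).
\label{gamma}
\end{equation}
The contribution of $\frac12+\gamma_\emptyset$ to Eq.~(\ref{split}) already has the required form.

\emph{Adding worldlines.} Fix a shortest pairing for each $B$. A \emph{ring} for a pair $(p_1,p_2)$ is a closed worldline on slots that are vacant in both replicas. It passes through designated slots $\hat p_1$ and $\hat p_2$ at the same space-time points as $p_1$ and $p_2$, with other slots between them in both directions. A \emph{ring family} $\Gamma$ consists of disjoint rings, one for each pair of $B$. Its weight $w(\Gamma)$ is the product of the weights of its motion edges.

\begin{lemma}\label{rings}
Suppose that $\theta>\theta_b$, that $\omega$ is regular, and that $B$ is as above. There is a collection of ring families in the interior of $Y$, each adding at most $\Lambda^a$ particles at any space-time point, whose total weight satisfies
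\[
\mathcal W(\omega,B)\ge\exp\big[-2\theta r(B)-ag|B|\big].
\]
\end{lemma}

Appendix C proves this lemma. A ring adds one alternating cycle to $\omega$. It has two colorings, and $\sigma_{\hat p_1}\sigma_{\hat p_2}=1$ in both. Therefore, for every $\Gamma$,
\begin{equation}
\sum_{\text{colorings of }\omega}\ \prod_{p\in B}\sigma_p
=2^{-|B|/2}\sum_{\text{colorings of }\omega+\Gamma}\ \prod_{p\in B}\sigma_p\sigma_{\hat p}.
\label{addring}
\end{equation}

\emph{Rewiring.} A coloring is determined by the colors of the motion edges. At a singly occupied slot, the incoming and outgoing edges must have the same color. At a doubly occupied slot, the two incoming edges must differ in color, and so must the two outgoing edges.

Let $c_1,c_2=\pm1$ be the colors of the edges entering $p$ and $\hat p$, and let $c_3,c_4$ be the colors of the edges leaving them. Then $\sigma_p\sigma_{\hat p}=c_1c_2$, and
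\begin{equation}
c_1c_2\,\mathbf 1[c_1=c_3,\ c_2=c_4]
=\mathbf 1[c_1=c_4,\ c_2=c_3]-\mathbf 1[c_1\ne c_2,\ c_3\ne c_4].
\label{identity}
\end{equation}
Every term vanishes unless $c_1+c_2=c_3+c_4$. Up to an overall exchange of colors, the remaining cases are $({+}{+}{+}{+})$, $({+}{-}{+}{-})$, and $({+}{-}{-}{+})$. They give $1=1-0$, $-1=0-1$, and $0=1-1$.

The first term on the right is the coloring rule after a \emph{swap}, which exchanges the outgoing edges of $p$ and $\hat p$. The second is the rule after a \emph{merge}, which moves both edges of $\hat p$ to $p$ and leaves $\hat p$ vacant. Both operations preserve the weight and the boundary edges. Neither creates a doubled motion edge, since each ring edge that is moved has its other end at an untouched, singly occupied slot.

Apply Eq.~(\ref{identity}) at every $p\in B$, and average Eq.~(\ref{addring}) over $\Gamma$ with probabilities $w(\Gamma)/\mathcal W$. Each resulting configuration $\omega^*$ has weight $w(\omega^*)=w(\omega)w(\Gamma)$. We obtain
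\begin{equation}
w(\omega)\gamma_B\sum_{\rm colorings}\prod_{p\in B}\sigma_p
=\frac{2^{-|B|/2}\gamma_B}{\mathcal W(\omega,B)}
\sum_\Gamma\ \sum_{\rm swaps,\,merges}\pm\,w(\omega^*)\,\mathrm{col}_{\omega^*}(c).
\label{rewired}
\end{equation}

\emph{Counting preimages.} Fix $\omega^*$. To undo a swap, we specify two occupied slots at one space-time point. To undo a merge, we specify a doubly occupied slot, one of $Q$ slots at the same point, and one incoming and one outgoing edge. The number of ways to specify one operation is thus at most
\[
\sum_{x\in Y}\sum_s\nu_{x,s}^2+4Q\,\#\{\text{doubly occupied slots in }Y\}\le\Lambda^a/\tau ,
\]
with both terms evaluated in $\omega^*$. The inequality holds for every $\omega^*$ that occurs, by the regularity of $\omega$ and the bound on added particles in Lemma~\ref{rings}.

Once all the operations are undone, each ring is the cycle through one of the slots $\hat p$. The operations therefore determine $B$, $\Gamma$, and $\omega$. It follows that $\omega^*$ occurs in at most $(\Lambda^a/\tau)^{2j}$ terms with $|B|=2j$.

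Combine this count with Eqs.~(\ref{split}), (\ref{gamma}), and (\ref{rewired}) and with Lemma~\ref{rings}. The powers of $\tau$ cancel, and so do the factors $e^{\pm2\theta r(B)}$. The coefficient of $\mathrm{col}_{\omega^*}$ in $W_Y$ is at least
\[
w(\omega^*)\Big[\frac12-\sum_{j\ge1}\big(|C|\Lambda^ae^{ag}\big)^{2j}\Big].
\]
This is nonnegative when $a_0$ is sufficiently large. $\square$

\section*{Appendix C: The Weight of the Added Worldlines}

We define $\theta_b$ and prove Lemma~\ref{rings}. Fix a large integer $\xi$. In this appendix, $a_\xi$ denotes a constant that depends only on $\xi$, $d$, and $\beta$.

\emph{Segments.} A \emph{segment} is a path of the random walk with kernel $1+\tau t\Delta$ that makes at most $\xi^3$ jumps. Its endpoints are prescribed and differ by at most $\xi+1$ in each coordinate. Its duration is prescribed and lies between $\xi^2\ell$ and $(\xi^2+1)\ell$ steps.

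As $\tau\to0$, this walk converges to the continuous-time simple random walk. By the local central limit theorem \cite{LL}, the latter reaches the prescribed endpoint with probability at least a constant times $\xi^{-d}$. Its number of jumps is Poisson distributed with mean $O(\xi^2)$, so more than $\xi^3$ jumps occur with probability at most $e^{-\xi^3}$ for large $\xi$. Hence, for $\xi\ge\xi_0(d,\beta t)$ and small $\tau$, the segments with given endpoints and duration have total probability at least $\xi^{-d-1}$.

\emph{Routes.} Consider a pair of $B$ at sites $x$ and $y$. Put $r=\max(|x-y|,\xi)$ and $J=\lceil4r/\xi\rceil$. Choose an integer vector $u$ uniformly from $[2r,3r]^d$, independently for each pair. Divide each of the straight lines from $x$ to $x+u$ and from $y$ to $x+u$ into $J$ equal parts. Round the division points to lattice sites, which we call \emph{waypoints}. Before rounding, successive points differ by between $\xi/5$ and $\xi$ in every coordinate.

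The ring runs from $x$ to $y$ through these waypoints and returns through them, using $4J$ segments. Each segment lasts $\xi^2\ell$ steps, except that the last one in each direction is lengthened to arrive at the required slice. The ring stays within distance $aR$ of a mark, and so lies in the interior of $Y$. A family adds at most $\Lambda^a$ particles at any space-time point.

Fix the waypoints, and sum over segments and over choices of distinct vacant slots. Let $\nu^{\rm tot}$ be the occupation of a space-time point, including $\omega$ and all the rings. For large $\ell$, regularity gives $\nu^{\rm tot}\le\sqrt{L_1/\tau}+\Lambda^a\le Q/2$. The choice of slot at each step, together with the factor $1/Q$ in the edge weight, contributes at least
\[
1-\nu^{\rm tot}/Q\ge e^{-2\tau U\nu^{\rm tot}}.
\]

For a segment $e$, let $D_e$ be the cube of radius $\xi^3$ about its first waypoint. Let $o_e$ be the number of segments whose cubes meet $D_e$. Write $\rho(D)=\tau\sum_{z\in D}\sum_s\nu_{z,s}$ for the occupation of $\omega$ in a cube $D$. A segment stays in its cube and visits each slice at most $\xi^2+1$ times. Therefore
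\begin{equation}
-\ln\mathcal W\le\sum_e\Big\{(d+1)\ln\xi+a_\xi v+a_\xi U\big[\rho(D_e)+o_e\big]\Big\}.
\label{cost}
\end{equation}

\emph{Averaging over routes.} Consider the waypoint with index $i\in\{0,\dots,J\}$, counted from $x$ or from $y$. It lies within $2\xi^3$ of a given site, in each coordinate, with probability at most $a_\xi(1+i)^{-d}$. For $i\ge1$, this is because the event confines $u$ to a cube of side $a_\xi r/i$. All sites for which the event is possible lie in a fixed cube of side $a_\xi(1+i)$.

Equation~(\ref{regular}) and the Cauchy--Schwarz inequality give
\[
\rho(D)\le2\sqrt\beta\,\big(\sqrt{\bar q}\,|D|+\sqrt{L|D|}\big).
\]
Any ring has at most $a_\xi j$ waypoints in a cube of side $j$. There are at most $k_0$ other rings, and their routes are independent of this one. For a segment that starts at waypoint $i$, we conclude that
\begin{equation}
\mathbb E\,\rho(D_e)\le a_\xi\big[\sqrt{\bar q}+\sqrt L\,(1+i)^{-d/2}\big],\qquad
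\mathbb E\,o_e\le a_\xi\big[1+k_0(1+i)^{1-d}\big].
\end{equation}

Both $\sqrt L$ and $k_0$ are $O(\sqrt\Lambda)$, and $d-1\ge d/2$. The sum $\sum_{i\le J}(1+i)^{-d/2}$ is bounded for $d\ge3$ and is $O(\ln\Lambda)$ for $d=2$. Since $4J\le16|x-y|/\xi+20$, the expected contribution of one ring to Eq.~(\ref{cost}) is at most
\[
\frac{16|x-y|}{\xi}\Big[(d+1)\ln\xi+a_\xi\big(v+U+U\sqrt{\bar q}\big)\Big]+ag .
\]
Accordingly, define
\begin{equation}
\theta_b=\inf_{\xi\ge\xi_0}\frac8\xi\Big[(d+1)\ln\xi+a_\xi\big(v+U+U\sqrt{\bar q}\big)\Big].
\end{equation}
This number is finite. It tends to zero as $U,v\to0$, as one sees by taking $\xi$ large first and then using $U^2\bar q\to0$.

If $\theta>\theta_b$, fix a value of $\xi$ for which the expression under the infimum is less than $\theta$. Some choice of the vectors $u$ makes the right side of Eq.~(\ref{cost}) no larger than its mean. For this choice, $-\ln\mathcal W\le2\theta r(B)+ag|B|$. $\square$

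\end{document}
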